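\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\Rect}{\mathsf{R}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
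\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\tors}{\mathsf{tors}}

\begin{document}

\title[The realization problem for $g$-fans]{The realization problem for $g$-fans of rank 3\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 2-term silting complexes of a finite dimensional algebra form a non-singular fan, its $g$-fan. Aoki, Higashitani, Iyama, Kase and Mizuno asked which complete sign-coherent fans arise in this way. They showed that all of them do in rank 2, and listed the convex ones that do in rank 3. We prove that no algorithm answers their question in rank 3: to a word in a finitely presented group we attach a fan in $\R^3$ which is a $g$-fan exactly when the word survives in a finite quotient. Over an algebraically closed field, we show that the question in rank 3 encodes arbitrary systems of polynomial equations over $\Z$, so that its answer depends on the characteristic. Both results also hold for finite lattices of torsion classes. Our fans are subdivisions of a planar grid, and we recover from their stable modules a configuration of lines in a bimodule over a division algebra.
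\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra of rank $n$, that is, with $n$ simple modules. Its 2-term presilting complexes span the cones of a non-singular fan $\Sigma(A)$ in $K_0(\proj A)_\R=\R^n$, called the \emph{$g$-fan} \cite{AIR,DIJ}. This fan is complete exactly when the lattice $\tors A$ of torsion classes is finite. It then determines both this lattice and the wall and chamber structure of $A$ \cite{DIJ,BST,As2}. Every $g$-fan is \emph{sign-coherent}. For a complete non-singular fan, this means that the positive and negative orthants are cones and that each cone lies in an orthant. The series \cite{AHIKM1,AHIKM2,AHIKM3} of Aoki, Higashitani, Iyama, Kase and Mizuno is organized around the converse.

\begin{problem}[{\cite[Problem 1.1]{AHIKM3}}]\label{problem}
Which complete sign-coherent fans in $\R^n$ are $g$-fans of finite dimensional algebras?
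\end{problem}

We call $\Sigma$ a \emph{$g$-fan over $k$} if $\Sigma=\Sigma(A)$ for a finite dimensional $k$-algebra $A$, and we call $A$ \emph{elementary} if $A/\rad A\simeq k^n$. In rank 2 there is no obstruction.

\begin{theorem}[{\cite[Theorem 1.3]{AHIKM2}}]
Every complete sign-coherent fan in $\R^2$ is a $g$-fan over every field.
\end{theorem}

In rank 3, the problem was solved in \cite{AHIKM3} for convex fans. A combinatorial analysis leaves 66 candidates, of which 61 are $g$-fans, and the other five are excluded by computations inside the algebra. One may hope that these computations are instances of a general criterion. Our main result shows that there is no effective one.

\begin{theorem}\label{main}
From a finite presentation of a group $G$ and a word $w$ in its generators, one can compute a complete sign-coherent fan $\Sigma_{G,w}$ in $\R^3$ for which the following conditions are equivalent.
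\begin{enumerate}[\rm(a)]
\item $w$ has non-trivial image in some finite quotient of $G$.
\item $\Sigma_{G,w}$ is a $g$-fan over $\Q$.
\item $\Sigma_{G,w}$ is a $g$-fan over some field.
\end{enumerate}
Consequently, for each $n\ge3$, no algorithm decides whether a complete sign-coherent fan in $\R^n$ is a $g$-fan over $\Q$, or whether it is a $g$-fan over some field.
\end{theorem}

Here $\Q$ may be replaced by any field over which all symmetric groups are Galois groups, for example a number field or $\mathbb{F}_p(t)$. Some hypothesis is needed, since over an algebraically closed field the problem is decidable by elimination theory (Remark \ref{closed}). In that case it contains every system of polynomial equations over $\Z$.

\begin{theorem}\label{universal}
Let $X$ be an affine scheme of finite type over $\Z$. There is a complete sign-coherent fan $\Sigma_X$ in $\R^3$ with the following properties.
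\begin{enumerate}[\rm(1)]
\item For any field $k$, it is a $g$-fan over $k$ if and only if $X(\overline k)\ne\emptyset$.
\item For any infinite field $k$, it is the $g$-fan of an elementary $k$-algebra if and only if $X(k)\ne\emptyset$.
\end{enumerate}
\end{theorem}

For instance, for each prime $p$, one fan is a $g$-fan only in characteristic $p$, and another is a $g$-fan in all characteristics except $p$.

There is a parallel question for lattices. Kase \cite[Propositions 6.1 and 6.2]{Ka} showed that every connected 2-regular finite lattice is a support $\tau$-tilting poset, and that this fails for $n$-regular lattices when $n\ge3$. Our fans can be recovered from their posets, which gives the following.

\begin{theorem}\label{lattice}
\begin{enumerate}[\rm(1)]
\item No algorithm decides whether a finite lattice is isomorphic to $\tors A$ for a finite dimensional algebra $A$ over $\Q$, or over some field.
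\item For each non-empty affine scheme $X$ of finite type over $\Z$, there is a finite lattice which is isomorphic to $\tors A$ for a finite dimensional $k$-algebra $A$ if and only if $X(\overline k)\ne\emptyset$.
\end{enumerate}
\end{theorem}

The undecidable problem behind Theorem \ref{main} is due to Slobodskoi \cite{S}. It was used by K\"uhne and Yashfe \cite{KuY} in a realization problem for matroids. Theorem \ref{universal} rests on Mn\"ev's universality theorem \cite{M} in the form given by Lafforgue \cite{L}. Realizing $g$-fans by successive subdivisions is the method of \cite{AHIKM2} in rank 2.

\bigskip\noindent
{\bf Strategy.}
The difficulty is that a fan bounds neither the number of loops in the quiver of $A$ nor the division algebras $\End_A(S_i)$. We deal with these in three steps.

\medskip
{\bf (1) A subdivided grid.}
Our fans meet the plane $\{(x,y,-1)\}$ in a triangulated grid, some of whose edges are subdivided. For any algebra with such a fan, the horizontal lines of the grid carry uniserial stable modules. The bottom two layers of these modules give one-dimensional sub-bimodules $\beta_q$ of $\Ext^1_A(S_3,S_3)$. Each column of the grid gives a further sub-bimodule, and it contains $\beta_q$ exactly when the edge at height $q$ in that column is subdivided.

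\medskip
{\bf (2) Links.}
The conditions in (1) never force a linear dependence, because the sub-bimodule of a column can be arbitrarily large. We therefore subdivide certain vertical edges too, and call them \emph{links}. One type of link forces a prescribed set of the $\beta_q$ to span a plane. The other forces a semilinear map to carry one prescribed set to another.

\medskip
{\bf (3) Twists.}
The left and right actions on $\beta_q$ differ by an automorphism of $\End_A(S_3)$. Links impose equations $xyx^{-1}=z$ and inequalities on the restrictions of these automorphisms to the centre. The restrictions lie in a finite group, and over $\Q$ every finite group occurs.

\medskip
The fans are defined in Section \ref{sec:fan}, where we state a realization theorem and a reconstruction theorem. These are proved in Sections \ref{sec:real} and \ref{sec:recon}, and the results above are deduced in Section \ref{sec:main}.

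\section{Preliminaries}

In this section, we collect the facts on $g$-fans, stable modules and bimodules that we need. Algebras are basic and finite dimensional over a field $k$, and modules are finite dimensional right modules. We fix a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents of $A$. We write $P_i=e_iA$, $S_i$ for its top, and $d_i=\dim_kS_i$, and we identify $[P_i]$ with the unit vector $\ee_i\in\R^n$.

\subsection{$g$-fans}\label{sec:gfan}
For complexes $T,U$ of projective modules in degrees $-1$ and $0$, put $\E(T,U)=\Hom(T,U[1])$, computed in the homotopy category. We call $T$ and $U$ \emph{compatible} if $\E(T,U)=0=\E(U,T)$, and we call $T$ \emph{presilting} if $\E(T,T)=0$. The cones of $\Sigma(A)$ are spanned by the classes of pairwise compatible indecomposable presilting complexes. Any $n-1$ such complexes, pairwise non-isomorphic, are compatible with exactly two further ones \cite{AIR}.

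A \emph{wall} is a cone of codimension 1. Let $\Sigma$ be a complete fan whose walls have non-negative normal vectors. We denote by $Q(\Sigma)$ the quiver whose vertices are the maximal cones, with one arrow across each wall, starting on the same side as the positive orthant. If $\tors A$ is finite, then its Hasse quiver is $Q(\Sigma(A))$ by \cite{AIR} and \cite[Theorems 3.8 and 6.11]{DIJ}.

\begin{lemma}\label{dims}
If $\cone\{\ee_i-\ee_j,-\ee_j\}\in\Sigma(A)$, then $d_i\le d_j$. If $\cone\{\ee_i-\ee_j,\ee_i\}\in\Sigma(A)$, then $d_j\le d_i$.
\end{lemma}

\begin{proof}
The complex of class $\ee_i-\ee_j$ is given by a non-zero element $f\in e_iAe_j$. In the first case it is compatible with $P_j[1]$, so $e_iAe_j=f\,e_jAe_j$. The top of this right module has dimension $d_j$ and is a non-zero left $e_iAe_i$-module. Hence $d_i\le d_j$. The second case is dual.
\end{proof}

\subsection{Stable modules and reduction}
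For $\theta\in\R^n$, put $\theta(X)=\sum_i\theta_i\dim_kXe_i$. A module $X$ is \emph{semistable} at $\theta$ if $\theta(X)=0$ and $\theta(X')\le0$ for all submodules $X'$ \cite{Ki}. These modules form a wide subcategory $\WW_\theta$, whose simple objects are the \emph{stable} modules.

\begin{proposition}\label{known}
Let $\sigma\in\Sigma(A)$.
\begin{enumerate}[\rm(1)]
\item The category $\WW_\theta$ is the same for all $\theta$ in the relative interior of $\sigma$. It is equivalent to $\modu A_\sigma$ for an algebra $A_\sigma$ of rank $n-\dim\sigma$. The fan $\Sigma(A_\sigma)$ is the image in $\R^n/\R\sigma$ of the cones containing $\sigma$, with the same partial order on maximal cones.
\item If $\sigma$ is a wall and $X$ is its unique stable module, then $[X]$ is primitive in $K_0(\modu A)$, and $(\dim_kXe_i)_i$ is $\dim_k\End_A(X)$ times a primitive normal vector of $\sigma$.
\end{enumerate}
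\end{proposition}

Part (1) combines \cite{J,DIRRT,Y,BST}; see \cite[Section 4]{As2} and \cite[Theorem 4.11]{AHIKM1}. Part (2) is the duality between the bases given by a silting complex and its simple-minded collection \cite{KY,As1}. In particular, no non-zero module is semistable in the interior of a maximal cone. The stable module of a wall is semistable on the boundary of that wall.

\begin{lemma}\label{ray}
Let $\Sigma(A)$ be complete of rank 3, and let $X,Y$ be the two stable modules at a ray $\rho$.
\begin{enumerate}[\rm(1)]
\item If $\rho$ lies in exactly four maximal cones, then every brick that is semistable at $\rho$ is stable.
\item If $\rho$ lies in exactly five maximal cones, then $\dim_k\End_A(X)=\dim_k\End_A(Y)$.
\item If $\End_A(X)$ and $\End_A(Y)$ both have dimension $d$, then $\dim_k\Ext^1_A(X,Y)\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=A_\rho$. In (1), $\Sigma(B)$ consists of the four quadrants, so $B$ is a product of two local algebras, and its bricks are simple. In (2), the fifth ray of $\Sigma(B)$ is spanned by $\pm(\ee_1-\ee_2)$, and Lemma \ref{dims} applies. For (3), divide $B$ by the ideal generated by $\rad(e_1Be_1)$, $\rad(e_2Be_2)$ and $e_2Be_1$, where $1$ corresponds to $X$. The result is a hereditary triangular matrix algebra whose bimodule is dual to $\Ext^1_A(X,Y)$. It has finitely many torsion classes, so it is representation-finite. By \cite{DR}, the product of the left and right dimensions of the bimodule is at most 3. These dimensions are equal, so they are at most 1.
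\end{proof}

\subsection{Lines in bimodules}
Let $D$ be a finite dimensional division $k$-algebra with centre $L$. A \emph{line} is a $k$-central $D$-bimodule $\beta$ with $\beta=Dv=vD$ for some $v\ne0$. Then $\delta v=v\sigma(\delta)$ for some $\sigma\in\Aut_k(D)$, which is well defined up to inner automorphisms. We call $\sigma|_L\in\Aut_k(L)$ the \emph{twist} of $\beta$. An additive map $\psi$ of bimodules is \emph{$\sigma$-semilinear} if $\psi(\delta v\delta')=\sigma(\delta)\psi(v)\sigma(\delta')$.

\begin{lemma}\label{lines}
\begin{enumerate}[\rm(1)]
\item A finite family of lines in a bimodule defines a matroid representable over $L$, in which a subfamily is independent if its sum is direct.
\item If a bimodule of length 2 contains three distinct lines, then all its lines have the same twist, and an automorphism fixing three of them fixes all of them.
\item If a $\sigma$-semilinear map sends a line of twist $\tau$ onto a line, then the latter has twist $\sigma|_L\,\tau\,\sigma|_L^{-1}$.
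\end{enumerate}
\end{lemma}

\begin{proof}
A line is a simple bimodule with endomorphism ring $L$. So a finite sum of lines is semisimple, and the sub-bimodules of $\beta^{\oplus r}$ correspond to the subspaces of $L^r$. This gives (1) and (2). For (3), apply the map to the equation $\delta v=v\widetilde\tau(\delta)$ defining the twist.
\end{proof}

\section{The fan $\Sigma(\CC)$ of a configuration}\label{sec:fan}

In this section, we define the fans used in this paper and state the two results about them from which everything else follows.

\subsection{Configurations}
We write $\rk$ and $\cl$ for rank and closure in a matroid.

\begin{definition}
A \emph{configuration} $\CC$ consists of a simple matroid $\MM$ on a finite set $\Omega$, a set $\LL$ of flats of rank 2 with at least three elements, called \emph{blocks}, and a bijection $\varphi_\ell\colon X_\ell\to Y_\ell$ between possibly empty subsets of $\Omega$ for each block $\ell$. We require the following conditions.
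\begin{itemize}
\item[(C1)] $\rk(\ell\cup X_\ell)=2+\rk X_\ell$ and $\rk(\ell\cup Y_\ell)=2+\rk Y_\ell$.
\item[(C2)] For $\omega\in X_\ell$, each of $\omega$ and $\varphi_\ell(\omega)$ lies in a block, but no block contains both.
\end{itemize}
\end{definition}

\begin{definition}
Let $L/k$ be a finite field extension and $\Gamma=\Aut_k(L)$. Let $(v_\omega)_{\omega\in\Omega}$ be a representation of $\MM$ by homogeneous vectors in a $\Gamma$-graded $L$-vector space $K$, and write $K_X$ for the span of the $v_\omega$ with $\omega\in X$. We call it a \emph{solution} of $\CC$ over $L$ if, for each block $\ell$, the following conditions hold.
\begin{itemize}
\item[(S1)] $K_\ell$ is concentrated in one degree $\sigma_\ell\in\Gamma$.
\item[(S2)] There is a $\sigma_\ell$-semilinear bijection $\psi_\ell\colon K_{X_\ell}\to K_{Y_\ell}$ such that, for all $\omega\in X_\ell$,
\[
\psi_\ell(Lv_\omega)=Lv_{\varphi_\ell(\omega)}\quad\text{and}\quad\deg v_{\varphi_\ell(\omega)}=\sigma_\ell(\deg v_\omega)\sigma_\ell^{-1}.
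\]
\end{itemize}
\end{definition}

\subsection{The fan}
We write $(x,y)$ for the point $(x,y,-1)\in\R^3$. Fix integers $m_1,m_2\ge3$ large enough for the choices below. Draw the lines $x=p$ for $0\le p\le m_1$ and $y=q$ for $0\le q\le m_2$, and in each bounded square draw the diagonal. We orient the bounded edges as follows:
\begin{gather*}
\mathsf h(p,q)\colon(p,q)\to(p+1,q),\qquad\mathsf v(p,q)\colon(p,q)\to(p,q+1),\\
\mathsf d(p,q)\colon(p,q+1)\to(p+1,q).
\end{gather*}
The plane is cut into triangles, half-strips and four quadrants. The closed cones over these regions, together with the four orthants containing $\ee_3$, form a complete sign-coherent fan $\Sigma_0$.

\emph{Heights.} We give labels $\lambda(q)\in\Omega$ to some integers $2\le q\le m_2-1$. For each $\omega\in\Omega$, we label one integer by $\omega$. For each block $\ell$ and each $\omega\in X_\ell$, we label two further integers $q$ and $q+1$ by $\omega$ and $\varphi_\ell(\omega)$ respectively, and call $(q,q+1)$ an \emph{$\ell$-pair}. All these integers are distinct, and no two are consecutive unless they form a pair.

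\emph{Columns.} For $0\le p<m_1$, \emph{column $p$} is the strip $p\le x\le p+1$. We choose a column $p_F$ for each flat $F$, and three consecutive columns $p_\ell-1,p_\ell,p_\ell+1$ for each block $\ell$. All these columns are distinct, and none is column $0$. We call the columns $p_\ell+1$ \emph{full}. To every other column $p$ we attach a flat $F(p)$ by
\[
F(p_F)=F,\qquad F(p_\ell-1)=\cl(Y_\ell),\qquad F(p_\ell)=\cl(\ell\cup X_\ell),
\]
and $F(p)=\emptyset$ in the remaining cases.

\begin{definition}
The \emph{marked} edges of $\Sigma_0$ are the following.
\begin{enumerate}[\rm(i)]
\item All $\mathsf h(p,q)$ and $\mathsf d(p,q)$ in full columns.
\item The edges $\mathsf h(p,q)$ in the other columns with $q$ labelled and $\lambda(q)\in F(p)$.
\item The \emph{links of type 1}: the edges $\mathsf v(p_\ell,q)$ such that $(q,q+1)$ is an $\ell$-pair.
\item The \emph{links of type 2}: the edges $\mathsf v(p_\ell+1,q)$ such that $\lambda(q+1)\in\ell$.
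\end{enumerate}
The fan $\Sigma(\CC)$ is obtained from $\Sigma_0$ by star subdivision at the midpoints of the marked edges, the horizontal ones first. See Figure \ref{figure}.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.9,yscale=1.1]
\begin{scope}
\clip (-0.02,-0.02) rectangle (3.02,5.02);
\draw[gray] (0,0) grid (3,5);
\foreach \p in {0,1,2}{\foreach \q in {0,...,4}{\draw[gray] (\p,\q+1)--(\p+1,\q);}}
\draw[blue] (1,2)--(2,0) (0,3)--(1,1) (1,5)--(2,3) (2.5,0)--(2.5,5);
\foreach \q in {0,...,5}{\draw[blue] (2,\q+1)--(3,\q-1);}
\draw[very thick] (1,1)--(1,2) (2,3)--(2,4);
\draw[red,very thick] (0.5,2)--(1.5,1) (1.5,4)--(2.5,3);
\end{scope}
\node[below] at (0,0) {$p_\ell-1$};
\node[below] at (1,0) {$p_\ell$};
\node[below] at (2,0) {$p_\ell+1$};
\node[below] at (3,0) {$p_\ell+2$};
\node[left] at (0,1) {$\omega\in X_\ell$};
\node[left] at (0,2) {$\varphi_\ell(\omega)$};
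\node[left] at (0,4) {$\omega'\in\ell$};
\end{tikzpicture}
\caption{The three columns of a block, with one link of each type (thick vertical edges).}
\label{figure}
\end{figure}

If $\mathsf v(p,q)$ is a link, then $\mathsf h(p,q)$ and $\mathsf h(p-1,q+1)$ are marked, and column $p-1$ is not full. Thus, after the horizontal edges have been subdivided, no triangle contains two of the remaining marked edges, and the two vertices opposite to such an edge are midpoints of horizontal edges. In particular, $\Sigma(\CC)$ is a well defined complete sign-coherent fan. We fix any computable rule for the choices made above.

\subsection{Realization and reconstruction}

\begin{theorem}\label{realization}
Suppose that $\CC$ has a solution over a finite extension $L$ of $k$ with $|L|\ge|\Omega|+\sum_\ell|X_\ell|$. Then $\Sigma(\CC)=\Sigma(A)$ for a $k$-algebra $A$ with $A/\rad A\simeq L^3$.
\end{theorem}

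\begin{theorem}\label{reconstruction}
Let $A$ be any algebra with $\Sigma(A)=\Sigma(\CC)$, and put $D=\End_A(S_3)$. Then the $D$-bimodule $V=\Ext^1_A(S_3,S_3)$ contains lines $\beta_\omega$ $(\omega\in\Omega)$ with the following properties.
\begin{enumerate}[\rm(1)]
\item The sum of the $\beta_\omega$ over an independent set of $\MM$ is direct.
\item For each block $\ell$, the bimodule $V_\ell=\sum_{\omega\in\ell}\beta_\omega$ has length 2. Hence its lines have a common twist $\sigma_\ell$.
\item For each block $\ell$, there are a line $\gamma_\ell\subseteq V$ different from all $\beta_\omega$, an extension $\widetilde\sigma_\ell\in\Aut_k(D)$ of $\sigma_\ell$, and a $\widetilde\sigma_\ell$-semilinear map
\[
\psi_\ell\colon\sum_{\omega\in X_\ell}\beta_\omega\to V/\gamma_\ell\quad\text{with}\quad\psi_\ell(\beta_\omega)=(\beta_{\varphi_\ell(\omega)}+\gamma_\ell)/\gamma_\ell.
\]
\end{enumerate}
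\end{theorem}

\section{Proof of Theorem \ref{realization}}\label{sec:real}

In this section, we fix a solution of $\CC$ over $L$. We construct the algebra, compute $\E$ along the edges of $\Sigma_0$, and then carry out the subdivisions.

\subsection{The algebra}
For each block $\ell$, choose a basis $u_\ell,u'_\ell$ of $K_\ell$ such that
\begin{equation}\label{generic}
\begin{aligned}
&v_\omega\notin Lu_\ell+K_{Y_\ell}&&\text{for all }\omega\notin\cl(Y_\ell),\\
&u_\ell\notin Lv_\omega+Lv_{\varphi_{\ell'}(\omega)}&&\text{for all }\ell'\in\LL\text{ and }\omega\in X_{\ell'}.
\end{aligned}
\end{equation}
By (C1) and (C2), each condition excludes at most one point of the projective line of $K_\ell$, so this is possible. Note that $u_\ell$ is not proportional to any $v_\omega$. For a labelled height $q$ put $w_q=v_{\lambda(q)}$, except that we put $w_{q+1}=\psi_\ell(w_q)$ for an $\ell$-pair $(q,q+1)$.

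Choose a matroid basis of each flat $F$ and of each $X_\ell$. Let $I$ be the disjoint union of the following four sets: the symbols $(F,\omega)$ with $\omega$ in the basis of $F$; the symbols $[\ell,\omega]$ with $\omega$ in the basis of $X_\ell$; the blocks; the links. We shall choose elements $\tau_\nu$ $(\nu\in I)$, $\mu_i$ $(0\le i<m_1)$ and $\mu'_j$ $(0\le j<m_2)$ of $\Gamma$.

Let $\Lambda$ be the skew group ring of $\Gamma$ over $L[\varepsilon_\nu\mid\nu\in I]/(\varepsilon_\nu\mid\nu\in I)^2$, where $\Gamma$ fixes each $\varepsilon_\nu$. Put
\[
R=L\oplus\bigoplus_{\nu\in I}L\varepsilon_\nu\tau_\nu,\qquad M=\bigoplus_{0\le i<m_1}R\mu_i,\qquad H=\{(s_{ij})_{0\le i,j<m_1}\mid s_{ij}\in\mu_i^{-1}R\mu_j\}.
\]
Then $R$ is a local subalgebra of $\Lambda$. We regard $M$ as a set of row vectors. It is a free left $R$-module with basis $f_i=(0,\dots,\mu_i,\dots,0)$, and $H$ is its endomorphism ring, acting on the right. Define $M'$, $f'_j$ and $H'$ in the same way from the $\mu'_j$.

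We introduce left $L$-linear \emph{coordinates} on $H\times H'$ by writing the $(i,j)$-entry of the first matrix as
\[
a_{ij}\,\mu_i^{-1}\mu_j+\sum_{\nu\in I}a^\nu_{ij}\,\varepsilon_\nu\,\mu_i^{-1}\tau_\nu\mu_j\qquad(a_{ij},a_{ij}^\nu\in L).
\]
We give $a_{ij}$ the \emph{degree} $\mu_i^{-1}\mu_j$, and $a^\nu_{ij}$ the degree $\mu_i^{-1}\tau_\nu\mu_j$. The second matrix gives coordinates $b_{ij}$ and $b^\nu_{ij}$ in the same way. We abbreviate $a_p=a_{p-1,p}$ and $b_q=b_{q-1,q}$. For coordinates $c,c'$ with $\deg c=g$, put $(c\otimes c')(s,t)=c(s)\,g(c'(t))$. The coordinates of a product are then
\begin{equation}\label{product}
\begin{aligned}
a_{ij}(st)&=\textstyle\sum_h(a_{ih}\otimes a_{hj})(s,t),\\
a^\nu_{ij}(st)&=\textstyle\sum_h(a^\nu_{ih}\otimes a_{hj}+a_{ih}\otimes a^\nu_{hj})(s,t),
\end{aligned}
\end{equation}
and likewise for $b$. We attach vectors of $K$ to some coordinates as in Table \ref{table}.

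\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|ccccc}\hline
&$q$ labelled&$p=p_F$&\multicolumn{5}{c}{$p=p_\ell$}\\\hline
coordinate&$b_q$&$a^{(F,\omega)}_{pp}$&$a_p$&$a^{[\ell,\omega]}_{p-1,p-1}$&$a^{[\ell,\omega]}_{pp}$&$a^\ell_{pp}$&$a^\ell_{p+1,p+1}$\\
vector&$w_q$&$v_\omega$&$u_\ell$&$\psi_\ell(v_\omega)$&$v_\omega$&$u'_\ell$&$0$\\\hline
\end{tabular}
\medskip
\caption{The vectors attached to coordinates.}\label{table}
\end{table}

Choose the $\mu_i$ and $\mu_j'$ so that $a_{p_\ell}$ and $b_q$ have the degrees of their vectors. For $\nu$ not a link, choose $\tau_\nu$ so that the same holds for the coordinate $a^\nu_{pp}$ in the table. By (S2), it then holds for $a^{[\ell,\omega]}_{p-1,p-1}$ too.

To each link $\kappa=\mathsf v(p,q)$ we attach a linear form $z_\kappa$:
\begin{equation}\label{z}
\begin{aligned}
&\text{type 1:}&z_\kappa&=\textstyle\sum_\omega\sigma_\ell(c_\omega)\,a^{[\ell,\omega]}_{p-1,p},&&\text{where }w_q=\textstyle\sum_\omega c_\omega v_\omega,\\
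&\text{type 2:}&z_\kappa&=c\,a^\ell_{p-1,p}+c'a_{p-2,p},&&\text{where }w_{q+1}=cu'_\ell+c'u_\ell.
\end{aligned}
\end{equation}
Here $\omega$ runs over the basis of $X_\ell$, and $c\ne0$. In both cases $z_\kappa$ is homogeneous of degree $\deg b_{q+1}\deg a_p$, which equals $\deg a_p\deg b_q$ in type 1. Choose $\tau_\kappa$ so that $b^\kappa_{qq}$ has this degree.

Let $O\subseteq H\times H'$ be defined by the following equations.
\begin{itemize}
\item[(O1)] All $a_{ii}$ and $b_{jj}$ are equal. All coordinates below the diagonal vanish, except those in (O3).
\item[(O2)] The coordinates in Table \ref{table} satisfy every linear relation satisfied by their vectors.
\item[(O3)] For each link $\kappa=\mathsf v(p,q)$, we have $b^\kappa_{qq}=z_\kappa$ and $b^\kappa_{q+1,q}=a_p$. In type 1, we also have $b^\kappa_{q,q-1}=a_p$.
\end{itemize}

\begin{lemma}
$O$ is a local $k$-algebra with residue field $L$.
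\end{lemma}

\begin{proof}
We have $O=L\oplus J$, where $L$ consists of the scalar matrices and $J$ is given by $a_{00}=0$. The equations are spanned by homogeneous ones, so $J$ is an $L$-bimodule. It lies in the nilpotent ring of pairs of matrices that are strictly upper triangular modulo the $\varepsilon_\nu$. It remains to show that $st\in J$ for $s,t\in J$.

By \eqref{product}, all coordinates occurring in (O1) and (O2) vanish at $st$, and so do $a_p$, $b^\kappa_{q+1,q}$ and $b^\kappa_{q,q-1}$. Thus only $b^\kappa_{qq}=z_\kappa$ has to be checked. On $J\times J$, the functions $b^\kappa_{qq}(st)$, $a^\nu_{p-1,p}(st)$ and $a_{p-2,p}(st)$ are respectively
\[
b^\kappa_{q,q-1}\otimes b_q+b_{q+1}\otimes b^\kappa_{q+1,q},\qquad a^\nu_{p-1,p-1}\otimes a_p+a_p\otimes a^\nu_{pp},\qquad a_{p-1}\otimes a_p.
\]
In type 1, (O2) gives $\sum c_\omega a^{[\ell,\omega]}_{pp}=b_q$ and $\sum\sigma_\ell(c_\omega)a^{[\ell,\omega]}_{p-1,p-1}=b_{q+1}$. Since $\deg a_p=\sigma_\ell$, both $b^\kappa_{qq}(st)$ and $z_\kappa(st)$ equal $(a_p\otimes b_q+b_{q+1}\otimes a_p)(s,t)$. In type 2, (O2) gives $a^\ell_{pp}=0$ and $c\,a^\ell_{p-1,p-1}+c'a_{p-1}=b_{q+1}$, so both equal $(b_{q+1}\otimes a_p)(s,t)$.
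\end{proof}

We shall prove Theorem \ref{realization} for the algebra
\[
A=\begin{bmatrix}R&0&M\\0&R&M'\\0&0&O\end{bmatrix}.
\]

\subsection{The complexes at the vertices of the grid}
For a vertex $\xi=(p,q)$ of the grid, let
\[
T_\xi=[P_3\to P_1^{\oplus p}\oplus P_2^{\oplus q}]
\]
have the differential with components $f_0,\dots,f_{p-1},f'_0,\dots,f'_{q-1}$. These are parts of $R$-bases, so $T_\xi$ has no summand $P_1$ or $P_2$. Hence it is indecomposable.

For $\xi'=(p',q')$, let $\Rect(\xi,\xi')$ be the set of coordinates $a_{ij},a^\nu_{ij}$ with $i<p'$ and $j\ge p$, and $b_{ij},b^\nu_{ij}$ with $i<q'$ and $j\ge q$. An element $\eta\in H\times H'$ gives the morphism $T_\xi\to T_{\xi'}[1]$ with components $f_i\eta$ $(i<p')$ and $f'_j\eta$ $(j<q')$, and every morphism arises in this way. Dividing by homotopies, we get
\begin{equation}\label{coker}
\E(T_\xi,T_{\xi'})=\operatorname{Coker}\bigl(O\to L^{\Rect(\xi,\xi')}\bigr).
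\end{equation}
So this space is dual to the space of linear relations on $O$ among the coordinates in $\Rect(\xi,\xi')$. Similarly, $s\in O=\End_A(P_3)$ extends to a chain map $T_\xi\to T_{\xi'}$ exactly when these coordinates vanish at $s$. Composing $\eta$ with such a chain map gives $s\eta$ or $\eta s$, according to the side. In particular, $L$ acts on every $T_\xi$.

\begin{lemma}\label{edges}
Let $\xi,\xi'$ be equal or adjacent in $\Sigma_0$. Then $\E(T_\xi,T_{\xi'})$ is one-dimensional over $L$ if $\xi\to\xi'$ is a marked edge, and zero otherwise. For a link $\kappa=\mathsf v(p,q)$, the corresponding relation is $b^\kappa_{qq}=z_\kappa$.
\end{lemma}

\begin{proof}
Write $\xi=(p,q)$, $\xi'=(p',q')$ and $\Rect=\Rect(\xi,\xi')$. Consider a linear combination of (O1)--(O3) that is supported on $\Rect$. The set $\Rect$ contains no coordinate below the diagonal, and each such coordinate occurs in only one equation. It contains at most one of the $a_{ii}$ and $b_{jj}$, and these occur only in (O1). Hence only (O2) and the equations $b^\kappa_{jj}=z_\kappa$ can contribute.

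Suppose that the equation of $\kappa=\mathsf v(i,j)$ contributes. As $b^\kappa_{jj}$ occurs in no other equation, we get $(q,q')=(j,j+1)$, and so $p'\le p$. For distinct links in this row, the forms $z_\kappa$ involve disjoint sets of coordinates, none of which is in Table \ref{table}. Thus $z_\kappa$ is supported on $\Rect$, which gives $p\le i\le p'$. So $\xi\to\xi'$ is $\kappa$. Conversely, in that case the equation is supported on $\Rect$.

It remains to find the relations among the vectors attached to $\Rect$. If $p'\le p$, these vectors comprise at most one $u_\ell$ and at most $w_q,w_{q+1}$. They are independent by \eqref{generic}. Let $p'=p+1$. Then the $b$-coordinates contribute $w_q$ if the edge is horizontal and $q$ is labelled, and nothing otherwise. If column $p$ is full, the $a$-coordinates contribute only the zero vector, so there is exactly one relation. If not, then by (C1) and \eqref{generic} they contribute an independent family whose span contains $v_\omega$ exactly when $\omega\in F(p)$. This proves the assertion.
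\end{proof}

To the remaining rays $\pm\ee_1,\pm\ee_2,\ee_3$ we attach the complexes $P_i$ and $P_i[1]$. The two ends of any edge of $\Sigma_0$ at such a ray are compatible. Indeed, the $f_i$ generate $M$, the $f'_j$ generate $M'$, and $\Hom_A(P_i,P_j)=0$ for $i\in\{1,2\}$ and $j\ne i$.

\subsection{Subdivision}

\begin{lemma}\label{subdivision}
Let $T,U$ be indecomposable presilting complexes such that $[T]+[U]$ is primitive, $\E(U,T)=0$ and $\E(T,U)=\End(U)\eta=\eta\End(T)\ne0$. Take a triangle $U\to W\to T\xrightarrow{\eta}U[1]$.
\begin{enumerate}[\rm(1)]
\item $W$ is compatible with every 2-term complex $Z$ that satisfies
\[
\E(U,Z)=0=\E(Z,T),\quad\E(T,Z)=\Hom(U,Z)\eta,\quad\E(Z,U)=\eta\Hom(Z,T).
\]
In particular, $W$ is compatible with $T$ and $U$, and is presilting.
\item Let $Z\not\simeq Z'$ be indecomposable presilting complexes that are compatible with $W$ and not isomorphic to $T$ or $U$. Then $W$ is indecomposable, unless $\add W=\add(Z\oplus Z')$.
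\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the exact sequences
\begin{gather*}
\Hom(U,Z)\to\E(T,Z)\to\E(W,Z)\to\E(U,Z),\\
\Hom(Z,T)\to\E(Z,U)\to\E(Z,W)\to\E(Z,T).
\end{gather*}
For (2), suppose that $W$ is decomposable. Its class is primitive, so it has two non-isomorphic indecomposable summands $W_1,W_2$. As $T$ and $U$ are not compatible, neither is a summand of $W$. So they are the only further indecomposable presilting complexes compatible with $W_1\oplus W_2$. Hence $Z$, $Z'$ and all indecomposable summands of $W$ are among $W_1,W_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
By Lemma \ref{edges}, we can apply Lemma \ref{subdivision} to the tail $T$ and the head $U$ of each marked edge. We attach the resulting complex $W$ to its midpoint.

Consider first a marked edge $\mathsf h(p,q)$. Its relation involves some coordinate $a^\nu_{pp}$, since no $w_q$ is proportional to any $u_\ell$. So we may represent $\eta$ by the element with $a^\nu_{pp}=1$ and all other coordinates zero. Let $Z$ be the third vertex of a maximal cone of $\Sigma_0$ containing the edge. We verify the conditions of Lemma \ref{subdivision}(1). We always have $\E(U,Z)=0=\E(Z,T)$. Each of $\E(T,Z)$ and $\E(Z,U)$ is at most one-dimensional over $L$, so it suffices to find one non-zero composite whenever it is non-zero. There are three cases.

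(i) The edge $T\to Z$ or $Z\to U$ is a marked diagonal. Then column $p$ is full, and both this edge and $\mathsf h(p,q)$ have the relation $a^\nu_{pp}=0$. The element $1\in O$ extends to a chain map $U\to Z$ or $Z\to T$ respectively, and its composite with $\eta$ is non-zero.

(ii) The edge $T\to Z$ is a link $\kappa=\mathsf v(p,q)$. The coordinates in
\[
\Rect((p+1,q),(p,q+1))\sqcup\{a_p\}
\]
belong to $\Rect((p,q),(p,q+1))$, and $z_\kappa$ is not supported on them. By Lemma \ref{edges}, they are independent on $O$. So there is a chain map $s\colon U\to Z$ with $a_p(s)\ne0$. By \eqref{z}, the superscripts $\nu$ occurring in $z_\kappa$ are those occurring in the relation of $\mathsf h(p,q)$. Hence $z_\kappa(s\eta)$ is a non-zero multiple of $a_p(s)$, while $b^\kappa_{qq}(s\eta)=0$. Thus $s\eta$ is non-zero in $\E(T,Z)$.

(iii) The edge $Z\to U$ is a link $\kappa=\mathsf v(p+1,q-1)$. The same argument gives a chain map $s\colon Z\to T$ with $a_{p+1}(s)\ne0$. Again $z_\kappa$ and the relation of $\mathsf h(p,q)$ have the same superscripts, so $\eta s$ is non-zero in $\E(Z,U)$.

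So $W$ is compatible with both opposite vertices $Z,Z'$. If $0<q<m_2$, these two are not compatible with each other, because $\Rect((p+1,q-1),(p,q+1))$ contains $b_{q,q-1}$, which vanishes on $O$. If $q\in\{0,m_2\}$, then $[W]$ is not in the span of $[Z]$ and $[Z']$. In both cases $W$ is indecomposable by Lemma \ref{subdivision}(2).

Now consider a link or a marked diagonal. Its opposite vertices $Z,Z'$ are midpoints of horizontal edges, and we have just shown that they are compatible with both of its ends. So they are compatible with its midpoint $W$. As $[W]=\frac12([Z]+[Z'])$, Lemma \ref{subdivision}(2) shows that $W$ is indecomposable.

Thus every cone of $\Sigma(\CC)$ belongs to $\Sigma(A)$. Since $\Sigma(\CC)$ is complete, the two fans are equal.
\end{proof}

\section{Proof of Theorem \ref{reconstruction}}\label{sec:recon}

Throughout this section, $A$ is an arbitrary algebra with $\Sigma(A)=\Sigma(\CC)$. We put $S=S_3$, $D=\End_A(S)$ and $V=\Ext^1_A(S,S)$. The left action of $D$ on $V$ is by pushout, and the right action is by pullback.

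\subsection{The modules on the lines of the grid}
Let $c$ be an integer with $0\le c\le m_1$, or let $c=p+\frac12$ for a full column $p$. Let $B_c$ be the stable module of the wall spanned by $(c,0)$ and $-\ee_2$. Since $B_ce_2=0$, it is stable along the whole line $x=c$. Similarly we obtain a module $C_q$ that is stable along the line $y=q$. Thus $B_0=S_1$ and $C_0=S_2$, and the two stable modules at a vertex $(p,q)$ are $B_p$ and $C_q$.

\begin{lemma}
We have $d_1=d_2=d_3$.
\end{lemma}

\begin{proof}
The ray $(1,0)$ lies in five maximal cones. By Lemma \ref{ray}(2) and Proposition \ref{known}(2),
\[
d_2=\dim_k\End_A(B_1)=\dim_kB_1e_1=\dim_kB_1e_3.
\]
So $d_2\ge d_1$ and $d_2\ge d_3$. The ray $(0,1)$ gives $d_1\ge d_2$ in the same way, and Lemma \ref{dims} applied to $\mathsf h(0,0)$ gives $d_3\ge d_1$.
\end{proof}

Call this number $d$. From now on, dimension vectors count composition factors. We rescale by $1/d$, so that the point $\theta=(x,y)$ takes the value $xn_1+yn_2-n_3$ on the dimension vector $(n_1,n_2,n_3)$. By Proposition \ref{known}(2), the dimension vector of the stable module of a wall is the primitive normal vector, and its endomorphism ring has dimension $d$. So $B_p$, $B_{p+1/2}$ and $C_q$ have dimension vectors $(1,0,p)$, $(2,0,2p+1)$ and $(0,1,q)$.

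\begin{lemma}\label{uniserial}
\begin{enumerate}[\rm(1)]
\item $B_c$ is generated by $B_ce_1$, and $\soc B_c\simeq S$ if $c>0$.
\item For integers $p$, the module $B_{p+1}$ is uniserial with $B_{p+1}/S\simeq B_p$. Likewise $C_{q+1}$ is uniserial with $C_{q+1}/S\simeq C_q$.
\item If column $p$ is not full, then no non-zero module $X$ with $Xe_2=0$ is semistable on the line $x=p+\frac12$, and $\Ext^1_A(B_p,B_{p+1})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By stability, $S$ is not a quotient of $B_c$, and $S_1$ is not a submodule if $c>0$. The non-split sequence $0\to S\to C_1\to S_2\to0$ embeds $\Hom_A(S,B_c)$ into $\Ext^1_A(S_2,B_c)$. The latter has dimension at most $d$, by Lemma \ref{ray}(3) at the ray $(c,0)$.

(2) The module $B_{p+1}/S$ has top $S_1$ and dimension vector $(1,0,p)$. So it is stable on the line $x=p$, and hence isomorphic to $B_p$. Now use induction. The argument for $C_q$ is symmetric.

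(3) The first assertion holds because the line meets the interior of a maximal cone. Let $0\to B_{p+1}\to X\to B_p\to0$ be non-split. A submodule of $X$ with two composition factors $S_1$ is $X$ itself. A submodule with exactly one either contains $B_{p+1}$ or maps onto $B_p$ with non-zero kernel, so it has at least $p+1$ factors $S$. Thus $X$ is semistable on $x=p+\frac12$, a contradiction.
\end{proof}

We fix identifications $\soc B_{p+1}=S$ and $B_{p+1}/S=B_p$, and write $\iota$ for the inclusion of the socle. Restriction $\End_A(B_{p+1})\to D$ is an isomorphism, as both are division algebras of dimension $d$. For $p\ge1$, we therefore get $\pi_p\in\Aut_k(D)$ such that the endomorphism acting as $\delta$ on $\soc B_{p+1}$ acts as $\pi_p(\delta)$ on $\soc B_p$. The class $v\in V$ of $\soc^2B_{p+1}$ satisfies $\delta v=v\pi_p(\delta)$. So it spans a line $\alpha_p\subseteq V$, whose twist is the restriction of $\pi_p$. Applying $\Hom_A(S,-)$ to $0\to S\to B_{p+1}\to B_p\to0$ gives
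\begin{equation}\label{kernel}
\alpha_p=\{v\in V\mid\iota v=0\text{ in }\Ext^1_A(S,B_{p+1})\}.
\end{equation}
In the same way, for $1\le q<m_2$, the class of $E_q=\soc^2C_{q+1}$ spans a line $\beta_q\subseteq V$.

\begin{lemma}\label{distinct}
$E_q$ does not embed in $B_{p+1}$. In particular, $\alpha_p\ne\beta_q$ for all $p$ and $q$.
\end{lemma}

\begin{proof}
Otherwise let $X$ be the pushout of $B_{p+1}\leftarrow E_q\to C_{q+1}$. It has dimension vector $(1,1,p+q)$. A submodule with a factor $S_1$ contains $B_{p+1}$, and a submodule with a factor $S_2$ contains $C_{q+1}$. So $X$ is a third stable module at $(p,q)$, which is impossible.
\end{proof}

Let $0\to B\to Z\to B\to0$ be a self-extension of $B=B_{p+1}$ with class $\zeta$, and let $E\subseteq Z$ be isomorphic to $E_q$. By Lemma \ref{distinct}, $E$ meets $B$ in its socle and maps onto the socle of $Z/B$. So $E$ is a self-extension of $S$, and its class $v$ satisfies
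\begin{equation}\label{subext}
0\ne v\in\beta_q\quad\text{and}\quad\iota v=\zeta\iota.
\end{equation}

\subsection{Horizontal edges}

\begin{lemma}\label{horizontal}
Suppose that column $p$ is not full, and let $1\le q<m_2$. Then $\mathsf h(p,q)$ is marked if and only if $E_q$ embeds in a self-extension of $B_{p+1}$. In this case, the stable modules at its midpoint are $C_q$ and a module $N_{p,q}$ of dimension vector $(2,1,2p+q+1)$, and $N_{p,q}e_1A$ is such a self-extension.
\end{lemma}

\begin{proof}
Let $\theta=(p+\frac12,q)$, and suppose that the edge is marked. The walls from $\theta$ to $(p,q+1)$ and to $(p+1,q-1)$ have stable modules of dimension vector $(2,1,2p+q+1)$. Every module in $\WW_\theta$ has an even number of factors $S_1$. So if one of our two modules were not stable at $\theta$, it would have a stable factor of dimension vector $(2,0,2p+1)$, contrary to Lemma \ref{uniserial}(3). As $C_q$ is also stable at $\theta$, they are one and the same module $N$.

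At $(p+1,q-1)$, the stable factors of $N$ are $B_{p+1},B_{p+1},C_{q-1}$. Since $\theta(B_{p+1})<0$, the module $B_{p+1}$ is not a quotient of $N$. So $N$ has a submodule $Z$ which is a self-extension of $B_{p+1}$, with $N/Z\simeq C_{q-1}$. Clearly $Z=Ne_1A$. At $(p,q+1)$, the stable factors are $B_p,B_p,C_{q+1}$. Since $\theta(B_p)>0$, we get $C_{q+1}\subseteq N$. This submodule maps onto $N/Z$, so $Z\cap C_{q+1}=E_q$.

Conversely, let $E_q$ embed in a self-extension $Z$ of $B_{p+1}$, and let $N$ be the pushout of $Z\leftarrow E_q\to C_{q+1}$. Then $\theta(N)=0$. We show that $N\in\WW_\theta$. Let $U\subseteq N$ be a submodule with $r$ factors $S_1$, and put $U'=U\cap Z$. As $Z$ is semistable on $x=p+1$, we have $\theta(U')\le-r/2$. If $Ue_2=0$, then $\theta(U)\le\theta(U')\le0$. Otherwise $U\supseteq C_{q+1}$, so $U'\supseteq E_q$ and $\theta(U)=\theta(U')+1$. This is at most $0$ when $r=0$ or $r=2$. When $r=1$, it is positive only if $\theta(U')=-\frac12$. Then $U'$ is semistable on $x=p+1$ with dimension vector $(1,0,p+1)$, so $U'\simeq B_{p+1}$, contrary to Lemma \ref{distinct}.

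If the edge were not marked, every module in $\WW_\theta$ would be filtered by $C_q$. Since $Ne_1\ne0$, the edge is marked.
\end{proof}

\subsection{Links}

\begin{lemma}\label{link}
Let $\mathsf v(p,q)$ be a link, and put $Z'=N_{p-1,q+1}e_1A$.
\begin{enumerate}[\rm(1)]
\item In type 1, $Z'\simeq Z/E$ for a self-extension $Z$ of $B_{p+1}$ and a submodule $E\simeq E_q$.
\item In type 2, $Z'\simeq B_{p+1/2}/\soc B_{p+1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The midpoint $\theta=(p,q+\frac12)$ lies in four maximal cones. The walls from $\theta$ to $\theta^+=(p+\frac12,q)$ and to $\theta^-=(p-\frac12,q+1)$ have stable modules of dimension vector $(2,2,2p+2q+1)$. By Lemma \ref{ray}(1), both are stable at $\theta$. As $B_p$ is also stable there, they are one and the same module $X$.

The stable modules at $\theta^+$ are $C_q$ and $N$, where $N=N_{p,q}$ in type 1 and $N=B_{p+1/2}$ in type 2. Exactly one stable factor of $X$ at $\theta^+$ is $N$. Since $\theta(C_q)>0$, the module $C_q$ is not a submodule of $X$. So $N\subseteq X$, and $Z:=Xe_1A$ equals $Ne_1A$. This is a self-extension of $B_{p+1}$ in type 1, and it is $B_{p+1/2}$ in type 2.

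At $\theta^-$, the stable factors of $X$ are $N_{p-1,q+1}$ and $C_{q+1}$. Since $\theta(C_{q+1})<0$, there is an exact sequence
\[
0\to C_{q+1}\to X\to N_{p-1,q+1}\to0.
\]
It gives a surjection $Z\to Z'$ whose kernel is a submodule of $C_{q+1}$. As $Z'$ has dimension vector $(2,0,2p)$, this kernel has length 2 in type 1 and length 1 in type 2. Now use Lemma \ref{uniserial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reconstruction}]
(1) For a flat $F$, put $B=B_{p_F+1}$ and
\[
V^F=\{v\in V\mid\iota v\in\Ext^1_A(B,B)\,\iota\}.
\]
This is a sub-bimodule, because endomorphisms of $S$ extend to $B$. An equation $\iota v=\zeta\iota$ gives an embedding of the middle term of $v$ into that of $\zeta$. So, by \eqref{subext} and Lemma \ref{horizontal}, for every labelled $q$ we have
\begin{equation}\label{flats}
\beta_q\subseteq V^F\iff\lambda(q)\in F.
\end{equation}
Suppose that $\lambda(q_1),\dots,\lambda(q_r)$ are distinct and independent. Applying \eqref{flats} to the closure of the first $i-1$ labels shows that $\beta_{q_i}\not\subseteq\beta_{q_1}+\dots+\beta_{q_{i-1}}$. So the sum of the $\beta_{q_i}$ is direct. This proves (1) once we know that $\beta_q$ depends only on $\lambda(q)$, which we show next.

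(2) Let $\ell$ be a block, $p=p_\ell$ and $Z'=B_{p+3/2}/\soc B_{p+3/2}$. If $\lambda(q)\in\ell$, then $\mathsf v(p+1,q-1)$ is a link of type 2. By Lemmas \ref{link}(2) and \ref{horizontal}, $Z'$ is a self-extension of $B_{p+1}$ containing $E_q$. The module $Z'$ does not depend on $q$. Fix one way of writing it as a self-extension, with class $\zeta$. By \eqref{subext}, each of these $\beta_q$ has a generator $v_q$ with $\iota v_q=\zeta\iota$. By \eqref{kernel}, the $v_q$ are congruent modulo $\alpha_p$. So the sum $V_\ell$ of these $\beta_q$ lies in $\alpha_p+\beta_{q_0}$ for any one of them, $\beta_{q_0}$. It has length at least 2 by the previous paragraph. Therefore it has length 2 and contains $\alpha_p$.

If $\lambda(q)=\lambda(q')=\omega\in\ell$, then $\beta_q$ and $\beta_{q'}$ lie in $V^{\{\omega\}}\cap V_\ell$. This is a proper sub-bimodule of $V_\ell$ by \eqref{flats}, so $\beta_q=\beta_{q'}$. An element in no block labels only one height, by (C2). Thus $\beta_{\lambda(q)}:=\beta_q$ is well defined.

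(3) Let $p=p_\ell$. Put $\gamma_\ell=\alpha_{p-1}$ and $\widetilde\sigma_\ell=\pi_p$. The line $\gamma_\ell$ differs from all $\beta_\omega$ by Lemma \ref{distinct}, and $\pi_p$ extends $\sigma_\ell$ because $\alpha_p\subseteq V_\ell$.

Put $B=B_{p+1}$, and consider the object $\mathbf B=(\soc B\to\soc^2B\to B)$ of the abelian category of diagrams of $A$-modules of this shape. A self-extension of $\mathbf B$ is a chain $Z_1\subseteq Z_2\subseteq Z$. Sending it to the classes $v$ of $Z_1$ and $v'$ of $Z_2/Z_1$ gives an additive map
\[
\Ext^1(\mathbf B,\mathbf B)\to V\times V.
\]
The ring $\End(\mathbf B)=\End_A(B)\simeq D$ acts on both sides of the source. So the image is closed under $(v,v')\mapsto(\delta v\delta',\pi_p(\delta)v'\pi_p(\delta'))$.

Suppose that $v=0$, so that $Z_1=\soc B\oplus S'$. Then $Z/S'$ represents an element of $\Ext^1_A(B_p,B_{p+1})$, which vanishes by Lemma \ref{uniserial}(3). Hence $Z/Z_1$ is a split self-extension of $B_p$. So $\iota v'=0$, and $v'\in\alpha_{p-1}$ by \eqref{kernel}. Thus $v\mapsto v'$ is a well defined $\pi_p$-semilinear map from a sub-bimodule of $V$ to $V/\gamma_\ell$.

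Finally, let $(q,q+1)$ be an $\ell$-pair, and take $Z$ and $E$ from Lemma \ref{link}(1). By Lemma \ref{horizontal}, $Z/E$ contains a copy of $E_{q+1}$. Let $Z_1=E$, and let $Z_2$ be the preimage of that copy. Apply the observation \eqref{subext} first to $Z$ and then to the self-extension $Z/E$ of $B_p$. It shows that $Z_1\subseteq Z_2\subseteq Z$ is a self-extension of $\mathbf B$, and that $v$ and $v'$ generate $\beta_q$ and $\beta_{q+1}$. So our map restricts to the required $\psi_\ell$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

In this section, we apply Theorems \ref{realization} and \ref{reconstruction} to two kinds of configurations, and then pass from fans to lattices.

\subsection{Proof of Theorem \ref{main}}
We use the following result.

\begin{theorem}[{Slobodskoi \cite{S}; see \cite[Theorem 2.1]{BW}}]\label{slobodskoi}
There is a finitely presented group for which no algorithm decides whether a word has trivial image in every finite quotient.
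\end{theorem}

Let $G$ be finitely presented with generators $g_1,\dots,g_r$, and let $w$ be a word, which we may assume to be non-empty. Consider the following conditions on unknowns $g_1,\dots,g_r,t,t'$:
\begin{equation}\label{system}
\text{each relator commutes with }g_1,\dots,g_r,t;\qquad wtw^{-1}=t';\qquad t\ne t'.
\end{equation}
Suppose that they hold in a finite group, and let $G_0$ be the subgroup generated by the $g_i$ and $t$. Then $G$ maps to the quotient of $G_0$ by its centre, and $w$ survives there. Conversely, suppose that $w$ survives in a finite quotient. Embed this quotient in a symmetric group of degree at least 3, and choose $t$ not commuting with $w$. This solves \eqref{system}.

By conjugating by one letter at a time and naming the intermediate results, we rewrite \eqref{system} as a finite system of equations $xyx^{-1}=z$ between unknowns, together with $t\ne t'$.

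We now define a configuration $\CC$. Its matroid is a direct sum of uniform matroids of rank 2 on five ordered elements, and its blocks are the summands. They are as follows, and all maps $\varphi_\ell$ not mentioned are empty.
\begin{enumerate}[\rm(i)]
\item There is a block $x$ for each unknown $x$.
\item For each equation $xyx^{-1}=z$, there are two new blocks $\hat x,\hat y$, called copies of $x,y$. The map $\varphi_{\hat x}$ sends one element of $\hat y$ to one element of $z$.
\item For each copy $\hat x$ of an unknown $x$, there are two new blocks $h,h'$. The map $\varphi_h$ sends one element of $x$ and one element of $\hat x$ to two distinct elements of $h'$.
\item There are six more blocks $\ell_i,\ell'_i$ $(i=1,2,3)$. For each $i$, the map $\varphi_t$ sends the elements $1,2,3,4$ of $\ell_i$ to the elements $1,2,3,4$ of $\ell'_i$, and $\varphi_{t'}$ sends them to the elements $1,2,3,5$ of $\ell_i'$.
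\end{enumerate}
Conditions (C1) and (C2) are clear. We put $\Sigma_{G,w}=\Sigma(\CC)$.

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). Solve the system in a symmetric group $\Gamma$, and take a Galois extension $L/\Q$ with group $\Gamma$. Let $K$ be the direct sum of one plane $L^2$ for each block. Give the blocks $x$, $\hat x$ and the corresponding $h'$ the value of the unknown $x$ as their degree, and give all other blocks degree 1. Choose $c\in L$ with $t(c)\ne t'(c)$. Represent the first four elements of $\ell_i$ by the points $\infty,0,1,c$ of the projective line, and the elements of $\ell'_i$ by $\infty,0,1,t(c),t'(c)$. Choose the remaining points arbitrarily, distinct within each block.

In (ii) and (iii), the sets $X_\ell$ and $Y_\ell$ are independent, so $\psi_\ell$ exists. In (iv), let $\psi_t$ and $\psi_{t'}$ apply $t$ and $t'$ to coordinates. The degree conditions hold by construction. So we have a solution of $\CC$, and Theorem \ref{realization} applies. The same proof works over any field over which all symmetric groups are Galois groups.

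(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Apply Theorem \ref{reconstruction}, and let $L$ be the centre of $D$. We show that the twists $\sigma_x$ solve the system in the finite group $\Aut_k(L)$. Since $\gamma_\ell$ differs from all $\beta_\omega$, each $\beta_\omega$ embeds in $V/\gamma_\ell$. Lemma \ref{lines}(3) applied to (iii) gives
\[
\sigma_h\sigma_x\sigma_h^{-1}=\sigma_{h'}=\sigma_h\sigma_{\hat x}\sigma_h^{-1},
\]
so $\sigma_{\hat x}=\sigma_x$. Applied to (ii), it then gives $\sigma_x\sigma_y\sigma_x^{-1}=\sigma_z$.

Suppose that $\sigma_t=\sigma_{t'}$. The sum of the three bimodules $V_{\ell'_i}$ is direct, so one of them contains neither $\gamma_t$ nor $\gamma_{t'}$. For this $i$, the maps $\psi_t$ and $\psi_{t'}$ give semilinear bijections $V_{\ell_i}\to V_{\ell'_i}$. By the Skolem--Noether theorem, $\widetilde\sigma_{t'}(\delta)=u\widetilde\sigma_t(\delta)u^{-1}$ for some $u\in D^\times$. Hence $v\mapsto u^{-1}\psi_{t'}(\psi_t^{-1}(v))u$ is a bimodule automorphism of $V_{\ell'_i}$. It fixes the first three lines and sends the fourth to the fifth. This contradicts Lemma \ref{lines}(2).

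Undecidability for $n=3$ now follows from Theorem \ref{slobodskoi}. For $n>3$, take the product of $\Sigma_{G,w}$ with the fan of orthants of $\R^{n-3}$. If $A$ realizes $\Sigma_{G,w}$, then $A\times k^{n-3}$ realizes the product. If $A$ realizes the product, then $eAe$ with $e=e_1+e_2+e_3$ realizes $\Sigma_{G,w}$, because $\Sigma(eAe)$ is the restriction of $\Sigma(A)$ to the corresponding coordinate subspace \cite[Theorem 4.18]{AHIKM1}.
\end{proof}

\begin{remark}
If $\Sigma(A)=\Sigma_{G,w}$, the proof gives a quotient of $G$ of order at most $\dim_kS_3$ in which $w$ survives. So no computable function of a complete $g$-fan of rank 3 over $\Q$ bounds the least dimension of a $\Q$-algebra realizing it.
\end{remark}

\subsection{Proof of Theorem \ref{universal}}
By \cite[Th\'eor\`eme I.14]{L}, the realization space of some matroid $\MM$ of rank 3 is an open subscheme of some $X\times\mathbb{A}^N$ that surjects onto $X$. So, for an infinite field $k$, the matroid $\MM$ is representable over $k$ if and only if $X(k)\ne\emptyset$. We may assume that $\MM$ is simple. Thus it suffices to prove the following.

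\begin{proposition}
Let $\MM$ be a simple matroid of rank 3. Let $\CC$ be the configuration whose blocks are all flats of rank 2 with at least three elements, with all $\varphi_\ell$ empty. Then $\Sigma(\CC)$ is a $g$-fan over $k$ if and only if $\MM$ is representable over $\overline k$. If $k$ is infinite, it is the $g$-fan of an elementary $k$-algebra if and only if $\MM$ is representable over $k$.
\end{proposition}

\begin{proof}
A representation over $\overline k$ is defined over a finite extension $L$, which we may take as large as we like. Placed in degree 1, it is a solution of $\CC$. So Theorem \ref{realization} gives both ``if'' parts, with $L=k$ for the second.

Conversely, let $\Sigma(A)=\Sigma(\CC)$, and let $L$ be the centre of $D$. Every dependent triple of $\MM$ lies in a block. By Theorem \ref{reconstruction} and Lemma \ref{lines}(1), there is a family of vectors over $L$ with the same independent sets of size at most 3 as $\MM$. Over any infinite field containing $L$, a general linear map to a space of dimension 3 turns it into a representation of $\MM$. If $A$ is elementary, then $L=k$.
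\end{proof}

\begin{remark}\label{closed}
Over a fixed algebraically closed field, Problem \ref{problem} is decidable. Indeed, let $\Sigma(A)=\Sigma$ be complete, and let $\overline A$ be the image of $A$ in $\prod\End_k(X)$, where $X$ runs over the stable modules of the walls. Presilting complexes remain presilting over $\overline A$, and each wall still carries a stable $\overline A$-module. So $\Sigma(\overline A)=\Sigma$. By Proposition \ref{known}(2), $\dim_k\overline A$ has a bound computable from $\Sigma$. In bounded dimension, the existence of an algebra with $g$-fan $\Sigma$ is a first-order sentence about structure constants and differentials, and quantifier elimination decides it.
\end{remark}

\subsection{Proof of Theorem \ref{lattice}}

\begin{proposition}\label{rigid}
If $\tors A$ is finite and its Hasse quiver is isomorphic to $Q(\Sigma(\CC))$, then $\Sigma(A)=\Sigma(\CC)$ after renumbering the idempotents.
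\end{proposition}

\begin{proof}
By Section \ref{sec:gfan}, $Q(\Sigma(A))\simeq Q(\Sigma(\CC))$. So $A$ has rank 3, and both fans are triangulations of the 2-sphere. Their dual graphs are planar and 3-connected. By Whitney's theorem \cite{W}, the isomorphism comes from an isomorphism $\Phi$ from the triangulation $\Sigma(\CC)$ to the triangulation $\Sigma(A)$. It preserves the positive and negative cones, so we may assume that it fixes each $\ee_i$. The vertex $-\ee_1$ of the negative cone is adjacent to $\ee_2$ and $\ee_3$, so it is fixed. The same holds for $-\ee_2$, and hence for $-\ee_3$.

The maximal cones around a ray $\rho$ of $\Sigma(A)$ form two paths from a source to a sink. The source and the sink are opposite cones in $\Sigma(A_\rho)$. So the first wall of each path is coplanar with the last wall of the other. No wall of $\Sigma(\CC)$ has positive slope. Hence two consecutive walls on a vertical or horizontal line of $\Sigma(\CC)$ form such a pair, and so do opposite walls at a vertex of valence four. Their images under $\Phi$ are therefore coplanar.

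It follows that $\Phi$ preserves the lines $x=0$ and $y=0$. It also maps each vertical line $x=c$ of $\Sigma(\CC)$ to a line $x=\bar x_c$, and each line $y=q$ to a line $y=\bar y_q$, preserving their order. We determine these numbers from the non-singularity of $\Sigma(A)$.

Each vertex $(1,q)$ spans a maximal cone together with a wall in the plane $x=0$. So the primitive vector of its image has first coordinate 1. Likewise, that of $\Phi(p,1)$ has second coordinate 1. Thus $(1,1)$, $(1,0)$ and $(0,1)$ go to $(1,1,-r)$, $(1,0,-r)$ and $(0,1,-r)$ for some positive integer $r$. These form a basis of $\Z^3$, so $r=1$. Hence $\bar x_1=\bar y_1=1$, and $\bar x_p,\bar y_q\in\Z$ for all integers $p,q$. The unmarked edges on the two axes now give $\bar y_q=q$, and $\bar x_{p+1}=\bar x_p+1$ whenever column $p$ is not full.

A point of a unit edge that spans a non-singular cone with each end is its midpoint. So the midpoints of links, and of marked edges in columns that are not full, go to midpoints. Let column $p$ be full, and take a link $\mathsf v(p,q)$ of type 2. The images of $(p-\frac12,q+1)$, $(p,q+\frac12)$ and $(p+\frac12,q)$ are collinear, so $\bar x_{p+1/2}=\bar x_p+\frac12$. Non-singularity then gives $\bar x_{p+1}=\bar x_p+1$. Thus $\bar x_c=c$ for all $c$. Finally, the midpoint of a marked diagonal has valence four, so it is fixed too. Hence $\Phi$ is the identity.
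\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
(1) Given $G$ and $w$, compute $Q(\Sigma_{G,w})$. If it is not the Hasse quiver of a lattice, then $\Sigma_{G,w}$ is not a $g$-fan. Otherwise, by Proposition \ref{rigid}, that lattice is $\tors A$ for a $k$-algebra $A$ exactly when $\Sigma_{G,w}$ is a $g$-fan over $k$. So an algorithm for lattices would contradict Theorems \ref{main} and \ref{slobodskoi}.

(2) Since $X$ is non-empty, $\Sigma_X$ is a $g$-fan over some field. So $Q(\Sigma_X)$ is the Hasse quiver of a finite lattice. This lattice has the required property by Theorem \ref{universal} and Proposition \ref{rigid}.
\end{proof}

\end{document}
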